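\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Fraisse}{Fra\"{i}ss\'{e}\xspace}
\newcommand{\Wazewski}{Wa\.{z}ewski\xspace}
\newcommand{\Kubis}{Kubi\'{s}\xspace}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\LP}{\mathcal{T}_P}
\newcommand{\FP}{\mathcal{F}_P}
\newcommand{\GP}{\mathcal{G}_P}
\newcommand{\dF}{{\ddagger}\mathcal{F}_P}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\begin{document}

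\title[Fra\"{i}ss\'{e} sequences inside Wa\.{z}ewski dendrites]{Projective Fra\"{i}ss\'{e} sequences inside generalized Wa\.{z}ewski dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codenotti and Kwiatkowska proved that every generalized \Wazewski dendrite, together with any countable dense set of its endpoints, is the topological realization of the limit of a \Fraisse category of finite trees. They also obtained many of these dendrites from projective \Fraisse families of trees. We give one short proof of both theorems, for the same categories. Cutting the dendrite at finitely many regular points produces a directed system of trees, and a single extension property of this system yields both amalgamation and the identification of the limit. The uniqueness of the dendrites is not used, and follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

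The projective \Fraisse theory of Irwin and Solecki \cite{IS} presents a compact space as a quotient of a generic inverse limit of finite structures. Their example was the pseudo-arc. Later ones include the Lelek fan, due to Barto\v{s}ov\'{a} and Kwiatkowska \cite{BK}, and the Menger curve, for which Panagiotopoulos and Solecki \cite{PS} extended the theory to restricted classes of epimorphisms. Trees with monotone epimorphisms were considered by Charatonik and Roe \cite{CR} and by Charatonik, Kwiatkowska, Roe and Yang \cite{CKRY}, who obtained the \Wazewski dendrite $W_3$ in this way.

Throughout, $P$ is a nonempty subset of $\{3,4,\ldots,\omega\}$. A \emph{generalized \Wazewski dendrite} $W_P$ is a nondegenerate dendrite such that:
\begin{enumerate}[(W1)]
\item the order of each ramification point belongs to $P$;
\item each arc contains points of every order in $P$.
\end{enumerate}
Such dendrites exist by a classical inverse limit construction, see \cite[10.37]{Nadler} and \cite[Section 2]{DM}. Charatonik and Dilks \cite[Theorem 6.2]{CD} showed that $P$ determines $W_P$ up to homeomorphism.

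Codenotti and Kwiatkowska \cite{CK} introduced two families $\GP$ and $\FP$ of finite trees, and a category $\dF$ of labelled trees with projection-embedding pairs as arrows. We recall them in Definitions \ref{def: labelled} and \ref{def: families}. The main results of \cite{CK} are the following.

\begin{thm}\label{thm: families}
If $\omega\notin P$, then $\GP$ is a projective \Fraisse family, and its limit is a prespace with topological realization $W_P$. If $\omega\in P$ and $P$ is coinfinite, the same holds for $\FP$.
\end{thm}

\begin{thm}\label{thm: category}
For every $P$, the category $\dF$ is a \Fraisse category. If $(\TT,\EE)$ is the limit of any of its \Fraisse sequences, then $\TT$ is a prespace, and for every countable dense $E\subseteq\End(W_P)$ there is a homeomorphism $|\TT|\to W_P$ carrying the image of $\EE$ onto $E$.
\end{thm}

The proof in \cite{CK} establishes amalgamation by an induction with several cases. It then shows that the realization of the limit is a dendrite, determines its ramification points, and applies the Charatonik--Dilks theorem. Prescribing $E$ takes two more steps: a characterization of \Fraisse sequences, and the extension of a map from a dense subset of $W_P$ to a homeomorphism.

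We avoid all of these steps by working in the dendrite from the start. Take the subtree spanned by finitely many points of $E$ and choose a regular point on each of its edges. These points cut $W_P$ into pieces, one for each vertex. Adding endpoints and cut points refines the pieces, and refinement is an arrow of $\dF$. The key fact, Proposition \ref{prop: extension}, is that every arrow into such a tree is a refinement. Amalgamation then holds because two finite configurations lie in a third, and the limit realizes $W_P$ because the pieces shrink to points. Besides textbook facts about dendrites, we use only the existence of $W_P$, which the statements presuppose.

Several ingredients have appeared before. Trees spanned by finite subsets of $E$, and immersions of finite trees in the limit, occur in the last part of \cite{CK}, after amalgamation has been proved and the limit identified. Duchesne and Monod \cite{DM} use labelled trees spanned by finite subsets of $W_P$, as well as finite cuts taken from an arcwise dense set. From their homogeneity theorem Kwiatkowska \cite{Kw} deduces amalgamation for an injective class of labelled trees, and our argument is a projective counterpart of hers that does not assume homogeneity. \Fraisse sequences are built from covers of a given space in, for example, \cite{BC} and \cite{BBV}. Our contribution is to record the projections by cut points, so that one embedding argument proves both theorems.

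Sections 2 and 3 contain the definitions and an elementary criterion for a category to be \Fraisse. In Section 4 we construct the system of trees, prove the extension property and compute the limit. Section 5 derives the two theorems, followed by the uniqueness of $W_P$ and the countable dense homogeneity of its endpoints.

\section{Projective \Fraisse Limits}

We use the language of \Kubis \cite{K}, with arrows in the projective direction. All our categories have countably many objects up to isomorphism, and finitely many arrows between any two objects.

\begin{defn}
A category $\K$ is \emph{\Fraisse} if any two objects receive arrows from a common object, and $\K$ has \emph{amalgamation}: for all $f\colon B\to A$ and $f'\colon B'\to A$ there are arrows $h,h'$ with $f\circ h=f'\circ h'$. An inverse sequence $(A_n)$ with bonding arrows $f^m_n\colon A_m\to A_n$ is a \emph{\Fraisse sequence} if:
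\begin{enumerate}[(F1)]
\item every object receives an arrow from some $A_n$;
\item for every $f\colon B\to A_n$ there are $m\geq n$ and $g\colon A_m\to B$ with $f\circ g=f^m_n$.
\end{enumerate}
\end{defn}

A \emph{graph} is a set with a reflexive symmetric relation $R$. An \emph{epimorphism} of finite graphs is a surjection that maps the edge relation onto the edge relation. A \emph{projective \Fraisse family} is a \Fraisse category of finite graphs whose arrows are epimorphisms. Its \emph{limit} is the inverse limit $\TT$ of a \Fraisse sequence \cite[Theorem 3.1 and its proof]{PS}, where $s\mathrel{R}t$ means that $s_n\mathrel{R}t_n$ for all $n$. If $R$ is an equivalence relation on $\TT$, then $\TT$ is a \emph{prespace} and $|\TT|=\TT/R$ is its \emph{topological realization}.

The limit does not depend on the \Fraisse sequence, by the usual back-and-forth argument \cite[Theorem 3.15]{K}. Indeed, given two such sequences $(A_n)$ and $(B_n)$, one use of (F1) and alternating uses of (F2) give a sequence
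\begin{equation}\label{eq: zigzag}
A_{m_0}\leftarrow B_{n_0}\leftarrow A_{m_1}\leftarrow B_{n_1}\leftarrow\cdots
\end{equation}
that shares a subsequence with each of them. Passing to a subsequence does not change the limit.

\begin{lemma}\label{lemma: criterion}
Let $(T_\alpha,\tau^\beta_\alpha)$ be an inverse system in $\K$, indexed by a countable directed poset. Suppose that:
\begin{enumerate}[(a)]
\item every object of $\K$ is isomorphic to some $T_\alpha$;
\item for every $f\colon B\to T_\alpha$ there are $\beta\geq\alpha$ and $g\colon T_\beta\to B$ with $f\circ g=\tau^\beta_\alpha$.
\end{enumerate}
Then $\K$ is \Fraisse, and $(T_{\alpha_n})$ is a \Fraisse sequence whenever $\alpha_0\leq\alpha_1\leq\cdots$ is cofinal.
\end{lemma}

\begin{proof}
By (a) and directedness, any two objects receive arrows from a common one. Let $f\colon B\to A$ and $f'\colon B'\to A$ be given. We may assume that $A=T_\alpha$. Take $\beta,g$ for $f$ and $\beta',g'$ for $f'$ as in (b). For $\gamma\geq\beta,\beta'$ we have
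\[
f\circ g\circ\tau^\gamma_\beta=\tau^\gamma_\alpha=f'\circ g'\circ\tau^\gamma_{\beta'},
\]
which is amalgamation. By cofinality, (a) gives (F1) and (b) gives (F2).
\end{proof}

\section{Trees and Dendrites}

\subsection{Weakly coherent epimorphisms}
The notions in this subsection come from \cite{CK}. A \emph{tree} is a finite connected graph without cycles. The \emph{order} $\ord(a)$ of a vertex is the number of its neighbours other than itself. Vertices of order $1$ are \emph{endpoints} and form the set $\End(A)$. Vertices of order at least $3$ are \emph{ramification vertices}.

An epimorphism of trees $p\colon B\to A$ is \emph{monotone} if its fibres are connected. In that case the preimage of every connected set is connected. For a ramification vertex $a\in A$, a \emph{witness} at $a$ is a vertex $b\in p^{-1}(a)$ such that the preimages of distinct components of $A\setminus\{a\}$ lie in distinct components of $B\setminus\{b\}$. There is at most one witness at $a$, since at most one vertex of a tree separates three given vertices from each other. A monotone epimorphism is \emph{weakly coherent} if it has a witness at every ramification vertex, and it is \emph{coherent at $a$} if the witness at $a$ has order $\ord(a)$. Directly from the definition, a witness at a witness at $a$ is a witness at $a$ for the composite map. Hence the classes of maps below are closed under composition.

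\begin{defn}\label{def: labelled}
An object of the category $\LP$ is a tree with at least two vertices and no vertex of order $2$, together with a labelling $\ell$. Endpoints have label $1$, and each ramification vertex $a$ has a label $\ell(a)\in P$ with $\ell(a)\geq\ord(a)$. An arrow $f\colon B\to A$ is a pair $(p_f,e_f)$, where:
\begin{itemize}
\item $p_f\colon B\to A$ is a weakly coherent epimorphism, and the witness at each ramification vertex $a$ has label $\ell(a)$;
\item $e_f\colon\End(A)\to\End(B)$ satisfies $p_f\circ e_f=\Id$.
\end{itemize}
Composition is given by $f\circ g=(p_f\circ p_g,\,e_g\circ e_f)$. The category $\dF$ is the full subcategory of trees that have a ramification vertex.
\end{defn}

The \emph{limit} of a sequence $(A_n)$ in $\LP$ is the pair $(\TT,\EE)$, where $\TT$ is the inverse limit of the projections and $\EE$ is the direct limit of the embeddings. We view $\EE$ as the set of $t\in\TT$ such that, for all large $n$, the vertex $t_n$ is an endpoint and $t_{n+1}$ is its image under the embedding. This pair is unchanged on passing to a subsequence, so by \eqref{eq: zigzag} all \Fraisse sequences of $\dF$ have isomorphic limits.

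\begin{defn}\label{def: families}
For $\omega\notin P$, the family $\GP$ consists of the trees with no vertex of order $2$ whose ramification vertices have orders in $P$. Its maps are the monotone epimorphisms that are coherent at every ramification vertex.

For $\omega\in P$, the family $\FP$ consists of all trees with no vertex of order $2$. Its maps are the weakly coherent epimorphisms such that, for each ramification vertex $a$ with witness $b$, we have $\ord(b)=\ord(a)$ if $\ord(a)\in P$, and $\ord(b)\notin P$ otherwise.
\end{defn}

\subsection{Dendrites}
A \emph{dendrite} is a locally connected metrizable continuum containing no simple closed curve. The \emph{order} $\ord_X(x)$ is the number of components of $X\setminus\{x\}$. Points of order $1$, $2$ and at least $3$ are \emph{endpoints}, \emph{regular points} and \emph{ramification points}, respectively. We need the following standard properties of a nondegenerate dendrite $X$, see \cite[Chapter X]{Nadler}.
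\begin{enumerate}[(D1)]
\item Distinct points $x,y$ are joined by a unique arc $[x,y]$, and every connected set containing $x$ and $y$ contains this arc. Components of open sets are open.
\item There are only countably many ramification points.
\item Every component of $X\setminus\{x\}$ contains an endpoint of $X$. (Take a non-cut point of its closure other than $x$, which exists by \cite[Theorem 6.6]{Nadler}.)
\item For a finite set $F$ with $|F|\geq2$, the union $[F]$ of the arcs between points of $F$ is a finite topological tree whose endpoints lie in $F$.
\end{enumerate}
We write $(x,y)=[x,y]\setminus\{x,y\}$. The \emph{vertices} of $[F]$ are its points of order different from $2$ in $[F]$, and its \emph{edges} are the arcs between consecutive vertices.

By (D1), the order of $x$ in a subcontinuum $K\ni x$ is the number of components of $X\setminus\{x\}$ that meet $K$. In particular,
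\begin{equation}\label{eq: free}
\ord_K(x)<\ord_X(x)\ \Longrightarrow\ \text{some component of $X\setminus\{x\}$ misses $K$.}
\end{equation}

\section{Frames in Generalized \Wazewski Dendrites}

Fix any nondegenerate dendrite $X$ satisfying (W1) and (W2), and a countable dense set $E\subseteq\End(X)$. Using (D2), choose a regular point between each two ramification points, and let $Z$ be the countable set of chosen points. By (W2), (D1) and (D3):
\begin{itemize}
\item each open arc $(x,y)$ contains points of $Z$ and points of every order in $P$;
\item each component of $X\setminus\{x\}$ contains points of $E$ and points of every order in $P$.
\end{itemize}
These two facts justify all the choices of points made below.

\subsection{The inverse system of frames}

\begin{defn}
A \emph{frame} is a pair $\alpha=(K_\alpha,C_\alpha)$, where $K_\alpha=[F]$ for a finite $F\subseteq E$ with $|F|\geq 2$, and $C_\alpha$ consists of one point of $Z$ from each edge of $K_\alpha$. We write $\alpha\leq\beta$ if $K_\alpha\subseteq K_\beta$ and $C_\alpha\subseteq C_\beta$.

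Let $T_\alpha\in\LP$ be the tree formed by the vertices and edges of $K_\alpha$, with labels $\ell(a)=\ord_X(a)$. The \emph{cell} $U_\alpha(a)$ of $a\in T_\alpha$ is the component of $X\setminus C_\alpha$ containing $a$.
\end{defn}

No vertex is a regular point of $X$, so the points of $C_\alpha$ are interior to their edges. Note also that $\End(T_\alpha)=F$, and that there are countably many frames.

\begin{lemma}\label{lemma: directed}
For all finite $F\subseteq E$ and $C\subseteq Z$ there is a frame $\alpha$ with $F\subseteq K_\alpha$ and $C\subseteq C_\alpha$. In particular, the poset of frames is directed.
\end{lemma}

\begin{proof}
Enlarge $F$ so that $|F|\geq2$ and $F$ meets both components of $X\setminus\{c\}$ for each $c\in C$. Then $C\subseteq[F]$. If distinct $c,c'\in C$ lie on one edge of $[F]$, pick a ramification point $r\in(c,c')$ of $X$. By \eqref{eq: free} some component of $X\setminus\{r\}$ misses $[F]$. Adding a point of $E$ from this component to $F$ makes $r$ a vertex. After treating each pair in this way, no edge contains two points of $C$. Now add to $C$ a point of $Z$ from each edge that contains none.
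\end{proof}

\begin{lemma}\label{lemma: cells}
The cells of a frame $\alpha$ partition $X\setminus C_\alpha$, and their closures cover $X$. The closures of $U_\alpha(a)$ and $U_\alpha(a')$ meet if and only if $a\mathrel{R}a'$.
\end{lemma}

\begin{proof}
The arc between two distinct vertices meets $C_\alpha$, so they have different cells. Let $x\in X\setminus C_\alpha$, and let $r$ be the first point of $K_\alpha$ on an arc from $x$ to $K_\alpha$, with $r=x$ if $x\in K_\alpha$. Then $r\notin C_\alpha$, since otherwise $x$ and the two halves of the edge through $r$ would give $\ord_X(r)\geq3$. As each edge contains only one point of $C_\alpha$, the point $r$, and hence $x$, is joined to a vertex within $X\setminus C_\alpha$.

The closure of $U_\alpha(a)$ adds only points of $C_\alpha$. By (D1) it contains $c\in C_\alpha$ exactly when $[a,c]\cap C_\alpha=\{c\}$, that is, when $c$ lies on an edge at $a$. The remaining claims follow.
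\end{proof}

Let $\alpha\leq\beta$. Then $T_\alpha\subseteq T_\beta$ as labelled sets, and we let $e^\beta_\alpha$ be the inclusion $\End(T_\alpha)\subseteq\End(T_\beta)$. Each cell of $\beta$ lies in exactly one cell of $\alpha$, and we define $p^\beta_\alpha\colon T_\beta\to T_\alpha$ by
\[
p^\beta_\alpha(b)=a\iff U_\beta(b)\subseteq U_\alpha(a)\iff b\in U_\alpha(a).
\]

\begin{lemma}\label{lemma: system}
The pairs $\tau^\beta_\alpha=(p^\beta_\alpha,e^\beta_\alpha)$ form an inverse system in $\LP$.
\end{lemma}

\begin{proof}
Compatibility with composition is clear. The map $p=p^\beta_\alpha$ fixes each vertex of $T_\alpha$, and it preserves $R$ by Lemma \ref{lemma: cells}. Since $T_\beta$ is connected and $T_\alpha$ is a tree, $p$ is also onto on edges. The path in $T_\beta$ between $b$ and $b'$ consists of the vertices on $[b,b']$, so the fibres $T_\beta\cap U_\alpha(a)$ are connected by (D1). Finally, any two neighbours $a',a''$ of $a$ in $T_\alpha$ satisfy $a\in(a',a'')$, so they lie in distinct components of $T_\beta\setminus\{a\}$. Hence each ramification vertex is its own witness.
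\end{proof}

\subsection{The extension property}

\begin{prop}\label{prop: extension}
Let $B\in\LP$.
\begin{enumerate}[(a)]
\item There is a frame $\beta$ such that $T_\beta$ is isomorphic to $B$.
\item For every arrow $f\colon B\to T_\alpha$ there are $\beta\geq\alpha$ and an isomorphism $g\colon T_\beta\to B$ with $f\circ g=\tau^\beta_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
For a subtree $S$ of $B$, let $\|S\|$ be the topological tree obtained by replacing its edges with arcs. Call an embedding $v\colon\|S\|\to X$ \emph{good} if it sends each vertex $b\in S$ to a point of order $\ell(b)$, and this point lies in $E$ when $\ell(b)=1$.

Every good embedding extends to a good embedding of $\|B\|$, one edge at a time. Indeed, if $b\in S$ has a neighbour $b'\notin S$, then
\[
\ord_S(b)<\ord_B(b)\leq\ell(b)=\ord_X(v(b)).
\]
By \eqref{eq: free}, some component of $X\setminus\{v(b)\}$ misses $v(\|S\|)$. Choose $v(b')$ of the required kind in this component, and map the new edge onto $[v(b),v(b')]$.

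Since $B$ has no vertex of order $2$, a good embedding $v$ of $\|B\|$ identifies $B$, labels included, with the tree of vertices and edges of $[v(\End(B))]$. Starting from one endpoint of $B$, sent to any point of $E$, and choosing a point of $Z$ on each edge at the end, we obtain (a).

For (b), write $p=p_f$. For $a\in T_\alpha$, let $i(a)$ be $e_f(a)$ if $a$ is an endpoint, and the witness at $a$ otherwise. Thus $p(i(a))=a$ and $\ell(i(a))=\ell(a)$. To each edge $[a,a']$ of $K_\alpha$ associate the path in $B$ from $i(a)$ to $i(a')$. It lies in the connected set $p^{-1}(\{a,a'\})$, so disjoint edges give disjoint paths. Two edges meeting at $a$ give paths meeting only at $i(a)$, because $i(a)$ is a witness. Hence the union $S$ of these paths is a subdivision of $T_\alpha$.

Consider one such path $i(a)=b_0,b_1,\ldots,b_k=i(a')$, and let $c$ be the point of $C_\alpha$ on $[a,a']$. The fibres of $p$ are connected, so for some $j<k$ the vertices $b_0,\ldots,b_j$ lie over $a$ and the others lie over $a'$. The inner vertices of the path are ramification vertices of $B$. Choose distinct points $x_1,\ldots,x_{k-1}$, in this order from $a$ to $a'$, such that
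\[
\ord_X(x_m)=\ell(b_m),\qquad x_1,\ldots,x_j\in(a,c),\qquad x_{j+1},\ldots,x_{k-1}\in(c,a').
\]
Map the path homeomorphically onto $[a,a']$, sending $b_0$ to $a$, $b_k$ to $a'$, and each inner vertex $b_m$ to $x_m$. Then $c$ is interior to the image of the edge from $b_j$ to $b_{j+1}$. Together these maps form a good embedding of $\|S\|$ onto $K_\alpha$. Extend it to a good embedding $v$ of $\|B\|$, and put $K_\beta=v(\|B\|)$.

The points of $C_\alpha$ lie on distinct edges of $K_\beta$, and each of these edges is the image of an edge joining two different fibres of $p$. Choosing a point of $Z$ on every other edge gives a frame $\beta\geq\alpha$. If $p(b)=a$, the path from $b$ to $i(a)$ stays in one fibre, so its image joins $v(b)$ to $a$ in $X\setminus C_\alpha$. Therefore $p^\beta_\alpha(v(b))=p(b)$ for all $b\in B$. Also $v(e_f(a))=a$ for all $a\in\End(T_\alpha)$. So the isomorphism $g\colon T_\beta\to B$ given by $v^{-1}$ satisfies $f\circ g=\tau^\beta_\alpha$.
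\end{proof}

\subsection{The limit}

\begin{prop}\label{prop: limit}
Let $\alpha_0\leq\alpha_1\leq\cdots$ be a cofinal sequence of frames, and let $(\TT,\EE)$ be the limit of $(T_{\alpha_n})$. Then $\TT$ is a prespace, and there is a homeomorphism $|\TT|\to X$ carrying the image of $\EE$ onto $E$.
\end{prop}

\begin{proof}
For $t\in\TT$, let $Y_n(t)$ be the closure of the cell $U_{\alpha_n}(t_n)$. These are nonempty compact sets that decrease with $n$. Their intersection is a single point. Indeed, given $x\neq y$, pick $c\in Z\cap(x,y)$. By Lemma \ref{lemma: directed} and cofinality, $c\in C_{\alpha_n}$ for some $n$. The cell $U_{\alpha_n}(t_n)$ misses one of the two components of $X\setminus\{c\}$. That component is open and contains $x$ or $y$, so $Y_n(t)$ does not contain both points.

Let $\varphi(t)$ be the point of $\bigcap_nY_n(t)$. Every neighbourhood of $\varphi(t)$ contains some $Y_n(t)$, and $Y_n(t)$ depends only on $t_n$, so $\varphi\colon\TT\to X$ is continuous. For $x\in X$, the closed sets $\{t\mid x\in Y_n(t)\}$ decrease and are nonempty by Lemma \ref{lemma: cells}, so $\varphi$ is onto. By compactness and the same lemma,
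\[
\varphi(s)=\varphi(t)\iff\forall n\ \ Y_n(s)\cap Y_n(t)\neq\varnothing\iff s\mathrel{R}t.
\]
Thus $R$ is an equivalence relation, and $\varphi$ induces a continuous bijection from the compact space $|\TT|$ to $X$, which is a homeomorphism.

The embeddings are inclusions, so $\EE$ consists of those $t$ that are eventually equal to a fixed $x\in E$. For such $t$ we have $\varphi(t)=x$. Every $x\in E$ occurs, by Lemma \ref{lemma: directed} and cofinality.
\end{proof}

\section{Generalized \Wazewski Dendrites as \Fraisse Limits}

\subsection{Projection-embedding pairs}

\begin{proof}[Proof of Theorem \ref{thm: category}]
Apply Section 4 to $X=W_P$ and $E$. By Lemma \ref{lemma: directed}, the frames with at least three endpoints form a cofinal, hence directed, set. These are the frames with $T_\alpha\in\dF$. By Lemma \ref{lemma: system} and Proposition \ref{prop: extension}, they index an inverse system in $\dF$ to which Lemma \ref{lemma: criterion} applies. So $\dF$ is \Fraisse, and an increasing cofinal sequence of these frames gives a \Fraisse sequence. Its limit has the required properties by Proposition \ref{prop: limit}, and every other \Fraisse sequence has an isomorphic limit.
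\end{proof}

\subsection{Projective \Fraisse families}

\begin{proof}[Proof of Theorem \ref{thm: families}]
Let $\mathcal H$ be $\GP$ or $\FP$, as in the statement. We may disregard the one-vertex tree: every tree has exactly one map to it, and it maps only onto itself. Call an object of $\LP$ \emph{standard} if each ramification vertex $a$ has label $\ord(a)$ when $\ord(a)\in P$, and label $\omega$ otherwise. The trees of $\mathcal H$ are exactly those that admit a standard labelling, and this labelling is unique.

The maps of $\mathcal H$ are exactly the projections $p_f$ of arrows between standard objects. Indeed, the conditions on witnesses in Definition \ref{def: families} say precisely that witnesses keep their standard labels. Moreover, every monotone epimorphism $p\colon B\to A$ admits an embedding part. For $a\in\End(A)$, the subtree $p^{-1}(a)$ is attached to the rest of $B$ by a single edge, and any of its vertices farthest from that edge is an endpoint of $B$.

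Now take $X=W_P$ and any countable dense $E\subseteq\End(X)$. The frames with standard $T_\alpha$ are cofinal. To see this, let $\alpha$ be any frame, and attach new endpoints to each ramification vertex $a$ of $T_\alpha$. Stop when the order of $a$ equals $\ell(a)$ if $\ell(a)<\omega$, and when it lies outside $P$ if $\ell(a)=\omega$. The latter is possible because $P$ is then coinfinite. The resulting tree $B$ is standard. Collapsing each new endpoint to its neighbour, with the inclusion as embedding part, is an arrow $B\to T_\alpha$. Proposition \ref{prop: extension} gives $\beta\geq\alpha$ with $T_\beta\cong B$.

These frames therefore index a directed system $(T_\alpha,p^\beta_\alpha)$ in $\mathcal H$. Each map of $\mathcal H$ lifts to an arrow of $\LP$, so Proposition \ref{prop: extension} verifies the hypotheses of Lemma \ref{lemma: criterion}. Hence $\mathcal H$ is a projective \Fraisse family, with a \Fraisse sequence given by a cofinal sequence of frames. Proposition \ref{prop: limit} identifies the realization of its limit with $W_P$.
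\end{proof}

\subsection{Uniqueness and countable dense homogeneity}
We finish by recovering the uniqueness theorem of \cite{CD} together with the homogeneity theorem for endpoints proved in \cite{CK}, which for $W_3$ goes back to \cite{CD}.

\begin{cor}
Let $X_1$ and $X_2$ be nondegenerate dendrites satisfying \textup{(W1)} and \textup{(W2)} for the same $P$, and let $E_j$ be a countable dense subset of $\End(X_j)$ for $j=1,2$. Then some homeomorphism $X_1\to X_2$ maps $E_1$ onto $E_2$.
\end{cor}

\begin{proof}
The proof of Theorem \ref{thm: category} applies to each pair $(X_j,E_j)$, so both are topological realizations of the limit of $\dF$.
\end{proof}

\end{document}
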